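\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{indentfirst}
\usepackage{hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ques}[thm]{Question}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tO}{\widetilde{O}}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\err}{err}

\allowdisplaybreaks

\begin{document}

\title{Sharp Asymptotics for the List Color Function Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The list color function $P_\ell(G,m)$ is the least number of proper colorings that a graph $G$ can have from lists of size $m$. The threshold $\tau(G)$ is the point from which this function agrees with the chromatic polynomial of $G$. Kaul, Kumar, Mudrock, Rewers, Shin, and To proved that $\tau(K_{2,l})=\Omega(\sqrt{l})$ and conjectured that this is the true order. They also asked how large $\tau(G)$ can be when $G$ has $t$ edges; the known bounds have orders $\sqrt{t}$ and $t$. We show that the answer is $(2/9+o(1))\,t/\ln t$. We prove the conjecture by determining $\tau(K_{2,l})$ to within one for all large $l$, and we show that $\tau(K_{2,l})=\lceil\sqrt{l/\ln 16}\,\rceil+1$ for almost all $l$. For each fixed $n\ge 3$, we prove that $\tau(K_{n,l})\sim \frac{n-1}{n}\, l/\ln l$.
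\end{abstract}

\section{Introduction}\label{intro}

Our graphs are finite and simple. We let $[m]=\{1,\ldots,m\}$, and $G[S]$ denotes the subgraph of $G$ induced by $S$. The complete bipartite graph whose parts have sizes $n$ and $l$ is $K_{n,l}$. The notation $f\sim g$ means that $f/g\to 1$.

\subsection{List Coloring and Counting List Colorings}

A \emph{proper $m$-coloring} of $G$ is a map $V(G)\to[m]$ that takes different values at the ends of each edge. The number of such maps is the \emph{chromatic polynomial} $P(G,m)$ of Birkhoff~\cite{B12}, and the least $m$ for which one exists is $\chi(G)$. In list coloring, which is due to Vizing~\cite{V76} and to Erd\H{o}s, Rubin, and Taylor~\cite{ET79}, each vertex has its own palette. An \emph{$m$-assignment} $L$ gives each vertex $v$ a set $L(v)$ of $m$ colors, and an \emph{$L$-coloring} picks a color from $L(v)$ for each $v$. Let $P(G,L)$ be the number of proper $L$-colorings of $G$.

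Kostochka and Sidorenko~\cite{AS90} defined the \emph{list color function} $P_\ell(G,m)$ as the minimum of $P(G,L)$ over all $m$-assignments $L$. The least $m$ with $P_\ell(G,m)>0$ is the \emph{list chromatic number} $\chi_\ell(G)$. Constant lists show that $P_\ell(G,m)\le P(G,m)$, and Donner~\cite{D92} proved that equality holds once $m$ is large enough in terms of $G$.

\subsection{The List Color Function Threshold}

The \emph{list color function threshold} $\tau(G)$ is the least integer $k\ge\chi(G)$ with $P_\ell(G,m)=P(G,m)$ for every $m\ge k$. Equality at one value of $m$ does not force equality at the next, as Zhang and Dong~\cite{ZD26a} showed in answer to a question of Kirov and Naimi~\cite{KN16}.

Thomassen~\cite{T09} bounded $\tau(G)$ by $|V(G)|^{10}+1$. Wang, Qian, and Yan~\cite{WQ17} found a bound linear in $|E(G)|$, and Dong and Zhang~\cite{DZ23} sharpened it to $|E(G)|-1$ for graphs with at least four edges. Recently Zhang and Dong~\cite{ZD26b} proved that $\tau(G)\le\lceil 23.41\Delta\rceil$ when $G$ has maximum degree $\Delta\ge3$. In the other direction, Kaul, Kumar, Mudrock, Rewers, Shin, and To answered a question of Thomassen by showing that $\tau(G)-\chi_\ell(G)$ is unbounded.

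\begin{thm}[\cite{KK24}]\label{thm: old}
If $l\ge16$, then $\tau(K_{2,l})>\big\lfloor\sqrt{\lfloor l/4\rfloor/\ln(16/7)}\big\rfloor+1$.
\end{thm}

They proposed the following two problems. Let $\tau_{max}(t)$ and $\delta_{max}(t)$ be the largest values of $\tau(G)$ and of $\tau(G)-\chi_\ell(G)$ among graphs with at most $t$ edges.

\begin{conj}[\cite{KK24}]\label{conj: k2l}
The order of growth of $\tau(K_{2,l})$ is $\sqrt{l}$.
\end{conj}

\begin{ques}[\cite{KK24}]\label{ques: max}
How fast do $\tau_{max}(t)$ and $\delta_{max}(t)$ grow? Does $\tau_{max}(t)/\sqrt t$ tend to infinity?
\end{ques}

The best upper bound on $\tau(K_{2,l})$ that we know of is $\lceil (l+2.05)/1.24\rceil$, from~\cite{KK23}. For Question~\ref{ques: max}, the results above leave a gap between the orders $\sqrt t$ and $t$. We settle both problems. First, we prove Conjecture~\ref{conj: k2l} in a nearly exact form.

\begin{thm}\label{thm: K2l}
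For all sufficiently large $l$,
$$\left\lfloor\sqrt{\frac{l-3}{\ln 16}}\right\rfloor+2\;\le\;\tau(K_{2,l})\;\le\;\left\lceil\sqrt{\frac{l}{\ln 16}+3}\;\right\rceil+1 .$$
The two bounds differ by at most one, and $\tau(K_{2,l})=\lceil\sqrt{l/\ln 16}\,\rceil+1$ for all but $O(\sqrt N)$ values of $l\le N$.
\end{thm}

A third vertex in the small part changes the order of the threshold.

\begin{thm}\label{thm: Knl}
For each fixed $n\ge3$, we have $\displaystyle\tau(K_{n,l})\sim\frac{n-1}{n}\cdot\frac{l}{\ln l}$ as $l\to\infty$.
\end{thm}

Our main result answers Question~\ref{ques: max}. It says that $K_{3,l}$ is asymptotically extremal among all graphs with the same number of edges.

\begin{thm}\label{thm: max}
As $t\to\infty$,
$$\tau_{max}(t)\sim\delta_{max}(t)\sim\frac{2}{9}\cdot\frac{t}{\ln t}.$$
\end{thm}

The upper bound in Theorem~\ref{thm: max} improves the bound of~\cite{DZ23} by a logarithmic factor. It is not comparable with the bound of~\cite{ZD26b}, which is stronger when $\Delta$ is much smaller than $t/\ln t$. Together with that bound, Theorem~\ref{thm: Knl} suggests a further problem.

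\begin{ques}
Is $\tau(G)=O(\Delta/\ln\Delta)$ for bipartite graphs $G$ of maximum degree $\Delta \geq 2$?
\end{ques}

\section{Proof of Theorem~\ref{thm: K2l}}\label{two}

In this section $G=K_{2,l}$ has parts $\{x_1,x_2\}$ and $Y$. We put
$$r=m-1,\qquad s=1-1/r,\qquad b=1+1/r,\qquad \theta=bs=1-r^{-2}.$$
For an $m$-assignment $L$ and $(a_1,a_2)\in L(x_1)\times L(x_2)$, define the \emph{weight}
$$\omega(a_1,a_2)=\prod_{y\in Y}\frac{|L(y)\setminus\{a_1,a_2\}|}{r}\;\ge\; s^l .$$
Then $P(G,L)/r^l$ is the sum of all the weights, while $P(G,m)/r^l=m+m(m-1)s^l$. We also put $C=L(x_1)\cap L(x_2)$, $A_i=L(x_i)\setminus C$, and $k=|A_1|=|A_2|$.

The lower bound comes from the list assignment of~\cite{KK24}, estimated more closely.

\begin{lem}\label{lem: two-lower}
If $m$ is sufficiently large and $l\ge r^2\ln16+3$, then $P_\ell(G,m)<P(G,m)$.
\end{lem}

\begin{proof}
Let $q=\lfloor l/4\rfloor\ge r^2\ln 2$, and choose $L(x_1)$ and $L(x_2)$ with $k=2$. Give each of the four lists $C\cup\{a_1,a_2\}$ with $(a_1,a_2)\in A_1\times A_2$ to $q$ vertices of $Y$. Give the list $L(x_1)$ to the remaining vertices. The $m-2$ pairs $(c,c)$ have weight $1$, the four pairs in $A_1\times A_2$ have weight $\theta^q$, and every other pair has weight at most $s^{2q}\le e^{-r}$. Since $-\ln\theta\ge r^{-2}+r^{-4}/2$, we have $4\theta^q\le 2\cdot 2^{-1/(2r^2)}=2-\Omega(r^{-2})$. Thus $P(G,L)/r^l\le m-2+4\theta^q+m^2e^{-r}<m$.
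\end{proof}

The next lemma shows that no list assignment does noticeably better. As in~\cite{KK23}, we estimate sums of weights with the AM-GM inequality.

\begin{lem}\label{lem: two-upper}
If $m$ is sufficiently large and $2\le l\le (r^2-3)\ln16$, then $P_\ell(G,m)=P(G,m)$.
\end{lem}

\begin{proof}
Let $L$ be an $m$-assignment. We may assume that $L(y)\subseteq C\cup A_1\cup A_2$ for all $y\in Y$, since trading a color outside this union for one inside it increases no weight. If $k=0$, the lists are now constant, so suppose $k\ge1$. Let $e_y=|C\setminus L(y)|\le k$ and $u=\frac1k\sum_y e_y\in[0,l]$. Bernoulli's inequality gives
$$\sum_{c\in C}\omega(c,c)\ge m-k+ku/r .$$

Fix $y$, and let $j_i=|A_i\cap L(y)|$, so that $j_1+j_2=k+e_y$. The factor that $y$ contributes to the product of the weights of all pairs in $A_1\times A_2$ is
$$s^{j_1j_2}\,b^{(k-j_1)(k-j_2)}=s^{ke_y}\,\theta^{(k-j_1)(k-j_2)} .$$
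Here $(k-j_1)(k-j_2)\le (k-e_y)^2/4\le k(k-e_y)/4$, and this exponent is $0$ when $k=1$. So the geometric mean of these $k^2$ weights is at least $\Gamma$, where $\Gamma=s^u$ if $k=1$ and $\Gamma=s^u\theta^{(l-u)/4}$ if $k\ge2$. In both cases $\Gamma\ge s^l$. The other $m(m-1)-k(k-1)$ pairs have weight at least $s^l$. By the AM-GM inequality,
\begin{equation}\label{eq: two}
\frac{P(G,L)-P(G,m)}{k\,r^l}\ge \frac ur-1+\Gamma+(k-1)(\Gamma-s^l).
\end{equation}

If $k=1$, then $u$ is an integer, and the right side of~\eqref{eq: two} is nonnegative by Bernoulli's inequality. If $k\ge2$, the right side is at least $u/r-1+s^uf(l-u)$, where $f(v)=2\theta^{v/4}-s^v$. The function $f'(v)/s^v$ is decreasing, so the minimum of $f$ on any closed interval is attained at an endpoint. Let $l_0=(r^2-3)\ln16$. We have $f(0)=1$ and $f(1)=1+1/r-O(r^{-2})\ge1/\theta$. Since $-\ln\theta\le1/(r^2-1)$, we also have
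$$f(l_0)\ge 2^{2/(r^2-1)}-e^{-r}\ge1+\frac{2\ln2}{r^2-1}-e^{-r}\ge 1+\frac1{r^2-1}=\frac1\theta .$$
Hence $f\ge1$ on $[0,l_0]$ and $f\ge1/\theta$ on $[1,l_0]$.

If $u\ge1$, then $s^u\ge1-u/r$. If $u<1$, then $l-u\ge1$ and
$$s^u=s\cdot s^{u-1}\ge s\big(1+(1-u)/r\big)\ge\theta(1-u/r).$$
Either way $s^uf(l-u)\ge1-u/r$, and so $P(G,L)\ge P(G,m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: K2l}]
Let $v_1=(l-3)/\ln16$ and $v_2=l/\ln16+3$. Lemma~\ref{lem: two-lower} with $r=\lfloor\sqrt{v_1}\rfloor$ gives the lower bound, and Lemma~\ref{lem: two-upper}, applied to every $r\ge\sqrt{v_2}$, gives the upper bound. The difference between the bounds is the number of perfect squares in the interval $(v_1,v_2)$, whose length is less than $5$. This number is at most one for large $l$, and it is zero for all but $O(\sqrt N)$ values of $l\le N$. When it is zero, both bounds equal $\lceil\sqrt{l/\ln 16}\,\rceil+1$.
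\end{proof}

\section{Proofs of Theorems~\ref{thm: Knl} and~\ref{thm: max}}\label{main}

We start with the lower bound. For $n=3$ and $m=2$, the lists below are the classical ones showing that $\chi_\ell(K_{3,3})>2$ (see~\cite{ET79}). Padding such an example with common colors is the device used in~\cite{KK24}.

\begin{lem}\label{lem: lower}
Fix $n\ge3$ and $w>n/(n-1)$. If $m$ is sufficiently large and $l\ge wm\ln m$, then $P_\ell(K_{n,l},m)<P(K_{n,l},m)$.
\end{lem}

\begin{proof}
Let the parts be $X=\{x_1,\ldots,x_n\}$ and $Y$. Give the list $[m+1]\setminus\{p\}$ to $x_p$ and to at most $\lceil l/n\rceil$ vertices of $Y$, for each $p\in[n]$, so that every vertex gets a list. Consider an $L$-coloring of $X$ that uses $j$ colors from $[n]$ and $i$ other colors.

If $j=0$, the coloring has $(m-i)^l$ extensions, just as it would with constant lists. Only $m-n+1$ colors are available for such colorings, so together they have at most $P(K_{n,l},m)-(n-1)(m-1)^l$ extensions.

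Suppose $j\ge1$. Then $(i,j)\ne(0,1)$, because no color of $[n]$ lies in every list. Let $\mu=i-1+j(n-1)/n$. If $i\ge1$, then $w\mu\ge i-1+w(n-1)/n>i$. If $i=0$, then $\mu\ge(n-2)/n>0$. So $w\mu>i$ in all cases. The average number of colors left at a vertex of $Y$ is at most $m-1-\mu+j/l$. By the AM-GM inequality, the number of extensions is at most
$$(m-1)^l\exp\left(\frac{j-l\mu}{m-1}\right)\le2(m-1)^l m^{-w\mu}.$$
There are $O(m^i)$ colorings of $X$ for each pair $(i,j)$. Hence those with $j\ge1$ have $o((m-1)^l)$ extensions in total, and the lemma follows.
\end{proof}

Most of the work goes into the matching upper bounds, which we prove together.

\begin{lem}\label{lem: upper}
Fix $n\ge3$ and $0<\epsilon<1/10$. For all sufficiently large $m$, we have $P_\ell(G,m)=P(G,m)$ whenever
\begin{enumerate}[(I)]
\item $G$ has at most $(9/2-\epsilon)m\ln m$ edges, or
\item $G=K_{n,l}$ with $l\le\left(\frac n{n-1}-\epsilon\right)m\ln m$.
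\end{enumerate}
\end{lem}

The plan is to classify proper $m$-colorings by the partition that they induce on the vertices of high degree. Unequal lists along an edge tend to create colorings. Colorings are lost when high degree vertices that usually share a color have unequal lists. We show that, for a minimizing list assignment, the gain exceeds the loss.

\subsection{Notation and a Counting Lemma}

Suppose that $G$ satisfies (I) or (II), and that $L$ is an $m$-assignment with $P(G,L)=P_\ell(G,m)$. Write $Z_L=P(G,L)$ and $Z=P(G,m)$, and assume for a contradiction that $Z_L<Z$. These assumptions stay in force until Lemma~\ref{lem: upper} is proved.

Let $\Lambda=m\ln m$. Let $T=9/2$ under (I) and $T=2n$ under (II), so that $t=|E(G)|\le T\Lambda$. Put $\delta=\epsilon/9$. We take a constant $\eta>0$ that is sufficiently small in terms of $T$ and $\epsilon$, and then we take $m$ sufficiently large. The constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $T$ and $\epsilon$, and in particular not on $\eta$. The notation $\tO(\cdot)$ also hides a fixed power of $\ln m$. All $o(1)$ terms are uniform in $G$ and $L$.

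Let $H$ be the set of vertices of degree greater than $m^{3/4}$, and let $Y=V(G)\setminus H$. Then $h=|H|=\tO(m^{1/4})$. For $y\in Y$, let $H_y$ be the set of neighbors of $y$ in $H$. For nonempty $B\subseteq H$, let $Y(B)$ be the set of vertices of $Y$ with a neighbor in $B$, and put
$$c(B)=\frac{|Y(B)|}{\Lambda},\qquad L_B=\bigcap_{x\in B}L(x),\qquad k_B=m-|L_B|.$$
For $a\in L_B$, put
$$Q_B(a)=\frac{|\{y\in Y(B):a\notin L(y)\}|}{\Lambda}.$$
We omit braces around one-element sets. Note that $\sum_{x\in H}c(x)\le t/\Lambda$. Let $X=\{x\in H:c(x)>0.9\}$. Then $|X|=O(1)$, and $|X|\le4$ under (I). Under (II), $X$ is empty or is the part of size $n$.

As in~\cite{WQ17,DZ23,ZD26b}, we measure how far $L$ is from being constant by
$$D=\sum_{uv\in E(G)}\alpha(u,v),\qquad\text{where }\alpha(u,v)=|L(u)\setminus L(v)|.$$
The function $\alpha$ is symmetric and satisfies the triangle inequality. Since $Z_L<Z$, we have $D>0$. Let $\rho=D/m^2$. We write $D=D_H+D_Y+D_X+D_0$, where the four terms come from the edges inside $H$, inside $Y$, between $X$ and $Y$, and between $H\setminus X$ and $Y$.

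We need one general counting tool. A \emph{system} $\Sigma$ on a finite set $U$ of variables consists of a set $\cS\subseteq U\times[m]$ of forbidden \emph{singles} and a set $\cP$ of forbidden \emph{pairs} $\{(u,i),(v,j)\}$ with $u\ne v$. A \emph{solution} is a map $U\to[m]$ whose graph contains no forbidden single or pair, and $\#\Sigma$ is the number of solutions. The pairs on two variables $u$ and $v$ form a bipartite graph; let $\Delta_{uv}$ be its maximum degree. The system is \emph{sparse} if, for each $u$, the number of singles at $u$ plus $\sum_{v\ne u}\Delta_{uv}$ is at most $m^{3/4}$.

\begin{lem}\label{lem: system}
Let $\Sigma=(\cS,\cP)$ and $\Sigma'=(\cS',\cP')$ be sparse systems on $U$.
\begin{enumerate}[(a)]
\item A uniformly random solution of $\Sigma$ extends a given assignment of $j\le2$ variables with probability $(1+O(m^{-1/4}))m^{-j}$, unless the assignment contains a forbidden single or pair.
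\item $\ln\#\Sigma=|U|\ln m-(1+O(m^{-1/4}))\left(|\cS|/m+|\cP|/m^2\right)$.
\item If $p$ of the pairs in $\cP\setminus\cP'$ contain a member of $\cS$, then
$$\ln\frac{\#\Sigma'}{\#\Sigma}\ge\frac{|\cS|-|\cS'|}{m}+\frac{|\cP|-|\cP'|-p}{m^2}-O(m^{-1/4})\left(\frac{|\cS\triangle\cS'|}{m}+\frac{|\cP\triangle\cP'|}{m^2}\right).$$
\end{enumerate}
\end{lem}

\begin{proof}
We prove (a) with the sparsity bound relaxed to $d=2m^{3/4}$. Solutions exist by the greedy algorithm. Given the values of all other variables, a variable is uniform on a set of at least $m-d$ values. So the probability in (a) is at most $(m-d)^{-j}$. Also, with probability at least $1-2d/(m-d)$, no other variable takes a value that forms a forbidden pair with part of the given assignment. Conditioned on any such values of the other variables, the assignment is one of at most $m^j$ equally likely completions. This proves (a).

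By (a), forbidding a new single lowers $\ln\#\Sigma$ by $(1+O(m^{-1/4}))/m$. Forbidding a new pair lowers it by $(1+O(m^{-1/4}))/m^2$, unless the pair contains a forbidden single, in which case nothing changes. For (b), start with no constraints, add the pairs, and then add the singles. For (c), change $\cP$ into $\cP'$ one pair at a time, and then change $\cS$ into $\cS'$. Every intermediate system obeys the relaxed bound.
\end{proof}

For an $L$-coloring $\phi$ of $H$, proper or not, let $\ext_L(\phi)$ count the proper $L$-colorings of $G[Y]$ in which each $y$ avoids $\phi(H_y)$. For $\psi:H\to[m]$, define $\ext(\psi)$ in the same way with all lists equal to $[m]$. Each is the number of solutions of a sparse system on $Y$ with at most $t$ singles and at most $m|E(G[Y])|$ pairs. With $R=m^{|Y|}e^{-|E(G[Y])|/m}$, Lemma~\ref{lem: system}(b) gives
\begin{align}
\ln\ext(\psi)&=\ln R-\frac1m\sum_{y\in Y}|\psi(H_y)|\pm\tO(m^{-1/4}),\label{eq: ext}\\
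\ln\ext_L(\phi)&\ge\ln R-\frac1m\sum_{y\in Y}|\phi(H_y)\cap L(y)|-\tO(m^{-1/4}).\label{eq: extL}
\end{align}

\subsection{Patterns}

A \emph{pattern} is a partition $\pi$ of $H$ into independent sets, called \emph{blocks}. The pattern whose blocks are all singletons is $\pi_0$. All maps $\psi:H\to[m]$ whose nonempty fibers are the blocks of $\pi$ have the same value $z_\pi$ of $\ext(\psi)$. Let $Z_\pi=m(m-1)\cdots(m-|\pi|+1)z_\pi$ and $p_\pi=Z_\pi/Z$, so that $\sum_\pi p_\pi=1$. By~\eqref{eq: ext} and the fact that $h^2=o(m)$,
\begin{equation}\label{eq: Zpi}
Z_\pi=(1+o(1))\,R\prod_{B\in\pi}m^{1-c(B)}.
\end{equation}
For a block $B$ and $\emptyset\ne J\subsetneq B$, let $\kappa(J)=c(J)+c(B\setminus J)-c(B)$. Exactly $\kappa(J)\Lambda$ vertices of $Y$ have neighbors in both $J$ and $B\setminus J$. By~\eqref{eq: Zpi}, splitting $B$ into $J$ and $B\setminus J$ multiplies $p_\pi$ by $(1+o(1))m^{1-\kappa(J)}$.

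\begin{lem}\label{lem: patterns}
Suppose $0.7\le\gamma\le0.9$ and $c(x)\le\gamma$ for all $x\in H\setminus X$. Then the sum of $p_\pi$ over the patterns with a non-singleton block not contained in $X$ is $O(m^{\gamma-1})$.
\end{lem}

\begin{proof}
Let $B$ be such a block of $\pi$. Choose $x\in B\setminus X$, with $c(x)\le0.1$ if possible. Splitting off $x$ gives a pattern $\pi'$ with $p_\pi\le(1+o(1))m^{c(x)-1}p_{\pi'}$. A given $\pi'$ arises in at most $h^2$ ways with $c(x)\le0.1$. It arises in $O(1)$ other ways, since $B$ then consists of vertices $v$ with $c(v)>0.1$, and there are only $O(1)$ of these. So the sum is $O(h^2m^{-0.9}+m^{\gamma-1})=O(m^{\gamma-1})$.
\end{proof}

Call $\pi$ \emph{main} if $p_\pi\ge m^{-\eta}$, and \emph{rare} otherwise. By Lemma~\ref{lem: patterns} with $\gamma=0.9$, the non-singleton blocks of a main pattern lie in $X$. Only $O(1)$ patterns have this property, so
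\begin{equation}\label{eq: rare}
\sum_{\pi\text{ rare}}p_\pi=O(m^{-\eta}).
\end{equation}

Let $B$ be a non-singleton block of a main pattern. No pattern has $p_\pi>1$, so $\kappa(J)\ge1-2\eta$ whenever $\emptyset\ne J\subsetneq B$. For a color $a$, let $I_a=\{x\in B:a\in L(x)\}$, and call $a$ \emph{special} if $\emptyset\ne I_a\ne B$. Each vertex of $B$ has $k_B$ special colors in its list, so there are at least $|B|k_B/(|B|-1)$ special colors. If $y\in Y$ has neighbors in both $I_a$ and $B\setminus I_a$, then $a\in L(x)\triangle L(y)$ for one of these neighbors $x$. Therefore
\begin{equation}\label{eq: DX}
D_X\ge\frac\Lambda2\sum_{a\text{ special}}\kappa(I_a)\ge\frac{(1-2\eta)|B|}{2(|B|-1)}\,k_B\Lambda .
\end{equation}

We next give a way to produce many proper $L$-colorings. For an $L$-coloring $f$ of a set $B\subseteq H$, define its \emph{gain} by
$$g(f)=\sum_{y\in Y(B)}\big(1-|f(B\cap H_y)\cap L(y)|\big).$$
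The constant coloring with color $a\in L_B$ has gain $\Lambda Q_B(a)\ge0$. A \emph{family} on $B$ is a nonempty set $\cA$ of $L$-colorings of $B$ in which no color is used by two members. A family of size $m$ uses every color of $L(x)$ at $x$, for each $x\in B$, and hence satisfies
\begin{equation}\label{eq: full}
\sum_{f\in\cA}g(f)=\sum_{y\in Y(B)}\Big|L(y)\setminus\bigcup_{x\in B\cap H_y}L(x)\Big|\ge0 .
\end{equation}

\begin{lem}\label{lem: test}
Let $\pi$ be a pattern. For each $B\in\pi$, let $\cA_B$ be a family on $B$ with mean gain $g_B$. Suppose that $|\cA_B|\ge m/T$ for all blocks but at most one. Then the number of proper $L$-colorings of $G$ that restrict to a member of $\cA_B$ on every $B$ is at least
$$(1-o(1))\,Z_\pi\prod_{B\in\pi}\frac{|\cA_B|}{m}\,e^{g_B/m}.$$
\end{lem}

\begin{proof}
Form a coloring $\phi$ of $H$ by choosing $\phi|_B\in\cA_B$ uniformly and independently. By~\eqref{eq: ext} and~\eqref{eq: extL}, we have $\ext_L(\phi)\ge(1-o(1))z_\pi e^{F}$, where $F=\frac1m\sum_Bg(\phi|_B)$. With probability at least $1-Th^2/m=1-\tO(m^{-1/2})$, no two blocks share a color, and then $\phi$ is proper. Since $|F|\le t/m=O(\ln m)$, conditioning on this event changes $\E F$ by $o(1)$. Now apply Jensen's inequality and $Z_\pi\le m^{|\pi|}z_\pi$.
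\end{proof}

Call $B$ \emph{tame} if $|B|\le2$ or $|L_B|\ge m/T$. A tame set has a family of size at least $m/T$ with nonnegative mean gain. If $|B|\ge3$, take the constant colorings. If $|B|\le2$, take the constant colorings and pair off the remaining colors of the two lists; this family has size $m$, so~\eqref{eq: full} applies.

The next lemma is where we use that $L$ minimizes $P(G,L)$.

\begin{lem}\label{lem: swap}
Let $\pi$ be a pattern whose non-singleton blocks lie in $X$. Let $J\in\pi$, and suppose that all other blocks are tame. If $a\in L_J$ and $Q_J(a)\ge\eta$, then $m^{Q_J(a)}p_\pi=O(1/\eta)$.
\end{lem}

\begin{proof}
Let $N$ count the proper $L$-colorings of $G$ in which all of $J$ has color $a$. Apply Lemma~\ref{lem: test} with this one coloring of $J$, and with the families just described on the other blocks. All but $O(1)$ of the families have size $m$, so $N=\Omega(m^{Q_J(a)-1}Z_\pi)$.

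At least $\eta\Lambda$ vertices of $Y(J)$ do not have $a$ in their lists, so one of them, $y$, has degree $d\le2T/\eta$. Let $Z'$ count the proper $L$-colorings of $G-y$, and let $N_{a'}$ count those that use the color $a'$ on a neighbor of $y$. Then $Z_L=\sum_{a'\in L(y)}(Z'-N_{a'})$. Replacing a color of $L(y)$ by $a$ cannot decrease $Z_L$, so $N_a\le N_{a'}$ for all $a'\in L(y)$. Averaging gives $N_a\le dZ'/m$. Thus $N\le mN_a\le dZ'\le dZ_L/(m-d)\le dZ/(m-d)$. Comparing the two bounds on $N$ finishes the proof.
\end{proof}

\subsection{The Blocks of a Main Pattern}

To apply Lemma~\ref{lem: swap} when blocks are large, we first show that they are tame.

\begin{lem}\label{lem: tame}
Suppose that (II) holds, or that (I) holds and some main pattern has a block of size four. Then every nonempty subset of $X$ is tame.
\end{lem}

\begin{proof}
We may assume $X\ne\emptyset$, and it suffices to show $|L_X|\ge m/T$. Lemma~\ref{lem: test}, applied to $\pi_0$ with families of size $m$, gives $Z>Z_L\ge(1-o(1))Z_{\pi_0}e^{D_X/m^2}$. Hence
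\begin{equation}\label{eq: apriori}
\frac{D_X}{m\Lambda}\le\log_m(1/p_{\pi_0})+o(1).
\end{equation}

Under (II), let $w=l/\Lambda\in(0.9,\frac{n}{n-1})$. By~\eqref{eq: Zpi}, the right side of~\eqref{eq: apriori} is at most $(n-1)\max\{w-1,0\}+o(1)$. Each $y\in Y$ has at least $k_X$ colors outside $L_X$, so $D_X\ge lk_X$. Since $(w-1)/w<1/n$, we get $k_X/m\le(n-1)/n+o(1)$. Thus $|L_X|\ge m/(2n)$.

Under (I), the block of size four is $X$. Let $\pi$ be the main pattern containing it. Since $c(X)\ge\frac14\sum_{x\in X}c(x)$,~\eqref{eq: Zpi} gives
$$\log_m(p_{\pi_0}/p_\pi)=3+c(X)-\sum_{x\in X}c(x)+o(1)\ge3-\frac34\cdot\frac92-o(1)=-\frac38-o(1).$$
Now~\eqref{eq: DX} and~\eqref{eq: apriori} give $\frac23(1-2\eta)k_X/m\le\frac38+2\eta$. So $k_X\le(9/16+O(\eta))m\le7m/9$.
\end{proof}

The next lemma is the source of the constants $9/2$ and $n/(n-1)$. It says that when the lists on a block differ, the neighbors of the block must miss a comparable number of its common colors. Let $M_B=\sum_{a\in L_B}Q_B(a)$.

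\begin{lem}\label{lem: block}
Let $B\subseteq X$ be a block of a main pattern $\pi$.
\begin{enumerate}[(a)]
\item $Q_B(a)\le2\eta$ for every $a\in L_B$.
\item $M_B\ge\delta k_B$, except possibly when (I) holds and $B$ consists of two vertices with more than $1.9\Lambda$ common neighbors in $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose first that $|B|\ge2$. The other blocks of $\pi$ and all nonempty proper subsets of $B$ are tame: either Lemma~\ref{lem: tame} applies, or (I) holds, $|B|\le3$, and these sets have size at most two. So Lemma~\ref{lem: swap} gives (a).

For $\emptyset\ne J\subsetneq B$, let $\lambda(J)=\kappa(J)-1+3\eta\ge\eta$. Splitting $B$ into $J$ and $B\setminus J$ gives a pattern $\pi'$ with $p_{\pi'}\ge(1-o(1))m^{1-\kappa(J)-\eta}$. By Lemma~\ref{lem: swap}, $Q_J(a)\le\lambda(J)$ for all $a\in L_J$. Since also $Q_J(a)\le\sum_{x\in J}Q_x(a)$, every special color $a$ satisfies
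$$Q_{I_a}(a)\le\beta(I_a),\qquad\text{where }\beta(I)=\min\Big\{\lambda(I),\ \sum_{x\in I}\lambda(x)\Big\}.$$

Let $Y^*$ be the set of vertices of $Y$ with at least two neighbors in $B$. Put $c^*(I)=|Y^*\cap Y(I)|/\Lambda$ and $w=c^*(B)$. Each vertex of $Y^*$ has only $m$ colors in its list, so
$$\sum_{a:I_a\ne\emptyset}\big(c^*(I_a)-Q_{I_a}(a)\big)\le mw .$$
Let $(\xi_x)_{x\in B}$ be real numbers with sum $w$, and write $\xi(I)=\sum_{x\in I}\xi_x$. Then $\sum_a\xi(I_a)=mw$ and $c^*(B)=\xi(B)$. It follows that
\begin{equation}\label{eq: count}
M_B+\sum_{a\text{ special}}Q_{I_a}(a)\ge\sum_{a\text{ special}}\big(c^*(I_a)-\xi(I_a)\big).
\end{equation}
There are at least $k_B$ special colors. So (b) follows if we can choose $\xi$ such that
\begin{equation}\label{eq: goal}
c^*(I)-\xi(I)-\beta(I)\ge\delta\qquad\text{whenever }\emptyset\ne I\subsetneq B .
\end{equation}

Under (II), we have $c^*(I)=\kappa(I)=w=l/\Lambda$. With $\xi_x=w/|B|$, the left side of~\eqref{eq: goal} is at least $w/n-(w-1+3\eta)\ge2\epsilon/3-3\eta\ge\delta$.

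Now assume (I). Note that $c^*(x)=\kappa(x)$ and $\lambda(B\setminus x)=\lambda(x)$ for $x\in B$. Let $s=\sum_{x\in B}\kappa(x)\le9/2-\epsilon$. We consider each possible size of $B$.

Suppose $|B|=2$ and $w\le1.9$. With $\xi_x=w/2$, the left side of~\eqref{eq: goal} is $1-w/2-3\eta\ge\delta$.

Suppose $|B|=3$. Then $s/3\le w\le s/2$ and $\sum_x\lambda(x)=s-3+9\eta\le3/2$. The number $\beta_x=\beta(B\setminus x)$ is the smaller of $\lambda(x)$ and the sum of the other two values of $\lambda$. So $\beta_x\le3/4$, which gives $\beta_x+\delta\le0.9$. Moreover,
$$\sum_{x\in B}(\beta_x+\delta)\le s-3+9\eta+\frac\epsilon3\le\frac s3\le w<3\cdot0.9 .$$
We can therefore choose numbers $\xi_x\in[\beta_x+\delta,\,0.9]$ with sum $w$. For $I=\{x\}$, the left side of~\eqref{eq: goal} is $1-3\eta-\xi_x\ge\delta$. For $I=B\setminus x$, we have $c^*(I)=w$, and the left side is $\xi_x-\beta_x\ge\delta$.

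Suppose $|B|=4$. Then $\sum_x\lambda(x)=s-4+12\eta\le(1-\epsilon)/2$. So $\beta(I)\le(1-\epsilon)/2$ for every $I$, and $\beta(I)\le(1-\epsilon)/4$ when $|I|=3$. In all cases $|I|\beta(I)\le1-\epsilon$. Define $\xi$ by letting each $y\in Y^*$ divide $1/\Lambda$ equally among its neighbors in $B$. Each $y\in Y^*$ makes a nonnegative contribution to $c^*(I)-\xi(I)$. It contributes at least $1/((|I|+1)\Lambda)$ if it has neighbors in both $I$ and $B\setminus I$. As $\kappa(I)\ge\beta(I)+1-3\eta$, the left side of~\eqref{eq: goal} is at least
$$\frac{\kappa(I)}{|I|+1}-\beta(I)\ge\frac{1-3\eta-|I|\beta(I)}{|I|+1}\ge\frac{\epsilon-3\eta}{4}\ge\delta .$$

Finally, suppose $|B|=1$. Then $k_B=0$ and (b) is trivial. By what we have proved, any block $B'\in\pi$ with $|B'|\ge3$ has $\delta k_{B'}\le M_{B'}\le2\eta m$, and so is tame. Thus Lemma~\ref{lem: swap} again gives (a).
\end{proof}

\subsection{Labeling the Lists}

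To compare $Z_L$ with $Z$ closely, we identify each list with $[m]$, as one does in DP-coloring~\cite{DP18}. We call the elements of $[m]$ \emph{labels}.

Define the \emph{clusters} to be the classes of the finest partition of $H$ in which each block of each main pattern lies within one class. Every vertex of $H\setminus X$ is a cluster by itself. Let $k$ be the sum of $k_{\cK}$ over all clusters $\cK$. If $B$ and $B'$ intersect, then $k_{B\cup B'}\le k_B+k_{B'}$. So~\eqref{eq: DX} gives
\begin{equation}\label{eq: k}
k=O(D_X/\Lambda),\qquad\text{and hence}\qquad tk=O(D)\quad\text{and}\quad k/m=O(\rho/\ln m).
\end{equation}

The random construction in the next proof, and its analysis, are the random-permutation algorithm of Berger, Kuszmaul, Polak, Tidor, and Wein~\cite[Section~2.1]{BK22}.

\begin{lem}\label{lem: labels}
There are bijections $\sigma_v:[m]\to L(v)$, for $v\in V(G)$, with the following properties.
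\begin{enumerate}[(a)]
\item If $\cK$ is a cluster and $a\in L_{\cK}$, then $\sigma_x^{-1}(a)$ is the same for all $x\in\cK$.
\item The sets $W(uv)=\{i:\sigma_u(i)\ne\sigma_v(i)\}$ satisfy $\sum_{uv\in E(G)}|W(uv)|=\tO(D)$.
\end{enumerate}
\end{lem}

\begin{proof}
Give each label an independent, uniformly random ordering of the colors that occur in $L$. For each vertex $v$, let the labels $i=1,\ldots,m$ in turn take their first color in $L(v)$ that has not yet been taken, and call this color $\sigma^0_v(i)$. Run the process for two vertices $u$ and $v$, and let $A$ and $A'$ be their sets of remaining colors just before step $i$. If the first color of $A\cup A'$ lies in $A\cap A'$, then both vertices take it. Otherwise one vertex takes a color that the other lacks. In neither case does $|A\setminus A'|=|A'\setminus A|$ increase. So $\sigma^0_u(i)\ne\sigma^0_v(i)$ with probability at most $2\alpha(u,v)/(m-i+1)$, and the expected number of such $i$ is $O(\alpha(u,v)\ln m)$.

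Choose a root in each cluster. Let $\bar v$ be the root of the cluster of $v$ if $v\in H$, and let $\bar v=v$ if $v\in Y$. Let $\sigma_v$ agree with $\sigma^0_{\bar v}$ at every label that $\sigma^0_{\bar v}$ maps into $L(v)$, and complete it to a bijection arbitrarily. Then (a) holds, and $\sigma_v$ differs from $\sigma^0_{\bar v}$ at $\alpha(v,\bar v)\le k$ labels. Hence $\E|W(uv)|=O((\alpha(u,v)+k)\ln m)$. By~\eqref{eq: k}, some outcome satisfies (b).
\end{proof}

Fix such bijections. For $\psi:H\to[m]$, let $\sigma\psi$ be the $L$-coloring $x\mapsto\sigma_x(\psi(x))$. A label $i$ is \emph{clean} for a vertex $x$ in the cluster $\cK$ if $\sigma_x(i)\in L_{\cK}$. All vertices of $\cK$ have the same $m-k_{\cK}$ clean labels, and they map each clean label to the same color. We call $\psi$ \emph{clean} if $\psi(x)$ is clean for $x$ for every $x\in H$. This condition only restricts $\psi$ on $X$.

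\begin{lem}\label{lem: compare}
Let $\psi:H\to[m]$ be a random map with $\Pr[\psi(x)=i]=O(1/m)$ for all $x$ and $i$. Let
$$F(\psi)=\frac1m\sum_{y\in Y}\big(|\psi(H_y)|-|\sigma\psi(H_y)\cap L(y)|\big).$$
Then $\E|F|=\tO(\rho)$, and
$$\ln\frac{\ext_L(\sigma\psi)}{\ext(\psi)}\ge F(\psi)+\frac{D_Y}{m^2}-\err(\psi),$$
where $\err\ge0$ and $\E\err=\tO(m^{-1/4}\rho)$.
\end{lem}

\begin{proof}
Let $(\cS,\cP)$ be the system on $Y$ counted by $\ext(\psi)$. Let $(\cS',\cP')$ be the one counted by $\ext_L(\sigma\psi)$, written in terms of labels. Then $|\cS|-|\cS'|=mF(\psi)$ and $|\cP|-|\cP'|=D_Y$.

An edge $xy$ with $x\in H$ and $y\in Y$ produces the same single in both systems unless $\psi(x)\in W(xy)$. So $\E|\cS\triangle\cS'|=\tO(D/m)$, which also gives $\E|F|=\tO(\rho)$. The pairs in $\cP\setminus\cP'$ have the form $\{(y,i),(y',i)\}$ with $i\in W(yy')$. Thus $|\cP\triangle\cP'|\le2|\cP\setminus\cP'|=\tO(D)$. Such a pair contains a member of $\cS$ only if $i\in\psi(H)$, which has probability $O(h/m)\le m^{-1/4}$. Now apply Lemma~\ref{lem: system}(c).
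\end{proof}

To each pattern $\pi$ we now attach a set $\Psi_\pi$ of maps $\psi:H\to[m]$.
\begin{itemize}
\item If $\pi$ is rare, then $\psi\in\Psi_\pi$ when the nonempty fibers of $\psi$ are the blocks of $\pi$, $\psi$ is clean, and $\sigma\psi$ is a proper coloring of $G[H]$.
\item If $\pi$ is main, then $\psi\in\Psi_\pi$ when $\psi$ is constant on each block, $\sigma\psi$ is a proper coloring of $G[H]$, and any two blocks with the same label lie in different clusters and are joined by an edge.
\end{itemize}
These sets are pairwise disjoint. Indeed, let $\psi\in\Psi_\pi$. If the fibers of $\psi$ are independent, then the nonempty ones are the blocks of $\pi$. Otherwise $\pi$ is main, and its blocks are the nonempty intersections of fibers with clusters. So $\psi$ determines $\pi$. Writing $Z_L(\Psi)=\sum_{\psi\in\Psi}\ext_L(\sigma\psi)$, we obtain
\begin{equation}\label{eq: sum}
Z_L\ge\sum_\pi Z_L(\Psi_\pi).
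\end{equation}

\begin{lem}\label{lem: rare}
If $\pi$ is rare, then $Z_L(\Psi_\pi)\ge(1-\tO(\rho))Z_\pi$.
\end{lem}

\begin{proof}
Choose $\psi$ uniformly among the maps whose nonempty fibers are the blocks of $\pi$. It fails to be clean with probability $O(k/m)=O(\rho)$. If the ends of an edge $uv$ of $G[H]$ get the same color under $\sigma\psi$, then $\psi(u)\in W(uv)$ and $\psi(v)$ is determined by $\psi(u)$. This has probability at most $|W(uv)|/(m(m-1))$. So $\Pr[\psi\notin\Psi_\pi]=\tO(\rho)$. By Lemma~\ref{lem: compare}, $\ext_L(\sigma\psi)/z_\pi\ge1-|F(\psi)|-\err(\psi)$. Hence $Z_L(\Psi_\pi)/Z_\pi\ge\Pr[\psi\in\Psi_\pi]-\E|F|-\E\err=1-\tO(\rho)$.
\end{proof}

Let $c_0=1/(|X|+2)^2$.

\begin{lem}\label{lem: main}
Let $\pi$ be main. Then $\Psi_\pi$ is the set of solutions of a sparse system on $\pi$ with no singles. If $\Psi\subseteq\Psi_\pi$ and $|\Psi|\ge|\Psi_\pi|/2$, then
$$\ln\frac{Z_L(\Psi)}{Z_\pi}\ge\ln\frac{|\Psi|}{|\Psi_\pi|}+\frac{c_0D_H+D_Y}{m^2}+\frac1m\,\E\sum_{B\in\pi}g(\sigma\psi|_B)-\tO(m^{-1/4}\rho),$$
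where $\psi$ is uniform on $\Psi$.
\end{lem}

\begin{proof}
Let $\cP$ consist of all the \emph{diagonal} pairs $\{(B,i),(B',i)\}$ with $B\ne B'$. This system has $Z_\pi/z_\pi$ solutions. Form $\cP'$ from $\cP$ in two steps. First delete the diagonal pairs on any two blocks that lie in different clusters and are joined by an edge. Then, for each edge $uv$ with $u\in B$ and $v\in B'$, add the matching
$$\cM_{uv}=\big\{\{(B,i),(B',j)\}:\sigma_u(i)=\sigma_v(j)\big\},$$
which has size $m-\alpha(u,v)$. The solutions of the new system form $\Psi_\pi$. Blocks have size $O(1)$ and $h=\tO(m^{1/4})$, so both systems are sparse. Also $|\cP\triangle\cP'|\le2\sum_{uv}|W(uv)|=\tO(D)$.

Consider two blocks joined by an edge, and let $uv$ be an edge between them with $\alpha(u,v)$ largest. We claim that $\cP'$ has at most $m-\alpha(u,v)+O(k)$ pairs on these blocks. If they lie in different clusters, this holds because all their matchings agree on clean labels. If they lie in the same cluster, then $\alpha(u,v)\le k$ and each matching has at most $k$ non-diagonal pairs. The term $O(k)$ is absent when neither block meets $X$, so it occurs for only $O(h)$ pairs of blocks. At most $1/c_0$ edges join any two blocks. Therefore $|\cP|-|\cP'|\ge c_0D_H-O(hk)$. By~\eqref{eq: k} and Lemma~\ref{lem: system}(c),
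\begin{equation}\label{eq: size}
\ln\frac{|\Psi_\pi|\,z_\pi}{Z_\pi}\ge\frac{c_0D_H}{m^2}-\tO(m^{-1/4}\rho).
\end{equation}

Now let $\psi$ be uniform on $\Psi$. By Lemma~\ref{lem: system}(a), one block takes a given label with probability $O(1/m)$, and two blocks take given labels with probability $O(1/m^2)$. If two blocks share a label $i$, then $i\in W(uv)$ for an edge $uv$ between them. So some two blocks share a label with probability $\tO(\rho)$. By~\eqref{eq: ext},
$$\ln\frac{\ext(\psi)}{z_\pi}\ge\frac1m\Big(\sum_{B\in\pi}|Y(B)|-\sum_{y\in Y}|\psi(H_y)|\Big)-\tO(m^{-1/4}),$$
and no error term is needed when the blocks have distinct labels. Add the inequality of Lemma~\ref{lem: compare}, and use $|\sigma\psi(H_y)\cap L(y)|\le\sum_B|\sigma\psi(B\cap H_y)\cap L(y)|$. This gives
$$\E\ln\frac{\ext_L(\sigma\psi)}{z_\pi}\ge\frac{D_Y}{m^2}+\frac1m\,\E\sum_{B\in\pi}g(\sigma\psi|_B)-\tO(m^{-1/4}\rho).$$
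The lemma follows from Jensen's inequality and~\eqref{eq: size}.
\end{proof}

\subsection{Completing the Proofs}

\begin{proof}[Proof of Lemma~\ref{lem: upper}]
We obtain the contradiction $Z_L>Z$ in each of two cases.

\medskip
\noindent\textbf{Case 1.} \emph{Every block $B\subseteq X$ of every main pattern satisfies $M_B\ge\delta k_B$.}

Fix a main pattern $\pi$, and let $M$ be the sum of $M_B$ over its blocks $B\subseteq X$. For $x\in B$, we have $Q_x(a)\le Q_B(a)$ if $a\in L_B$, and $Q_x(a)\le T$ for the other $k_B$ colors of $L(x)$. So
$$D_X=\Lambda\sum_{x\in X}\sum_{a\in L(x)}Q_x(a)=O(\Lambda M).$$
By~\eqref{eq: k} and Lemma~\ref{lem: block}(a), it follows that $k=O(M)$ and $M=O(\eta m)$.

Let $\Psi$ be the set of clean maps in $\Psi_\pi$. By Lemma~\ref{lem: system}(a), $|\Psi|/|\Psi_\pi|\ge1-O(k/m)\ge1/2$. By the same lemma, a uniform member of $\Psi$ gives a block any specified clean label with probability at least $(1-o(1))/m-O(k/m^2)\ge1/(2m)$.

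For $\psi\in\Psi$, the coloring $\sigma\psi$ is constant on each block, so all its gains are nonnegative. For a block $B\subseteq X$, at most $k$ colors of $L_B$ have unclean labels. By Lemma~\ref{lem: block}(a), these colors contribute $O(\eta k)\le M/2$ to $M$ in total. Hence
$$\E\sum_{B\in\pi}g(\sigma\psi|_B)\ge\frac{1}{2m}\Big(D_0+\frac{\Lambda M}{2}\Big)=\Omega\Big(\frac{D_0+D_X}{m}\Big).$$
Lemma~\ref{lem: main} and~\eqref{eq: k} now give
$$\ln\frac{Z_L(\Psi_\pi)}{Z_\pi}\ge\Omega(\rho)-O(k/m)-\tO(m^{-1/4}\rho)=\Omega(\rho).$$
This holds for every main $\pi$. By~\eqref{eq: rare},~\eqref{eq: sum}, and Lemma~\ref{lem: rare}, $Z_L/Z\ge1+\Omega(\rho)-\tO(m^{-\eta}\rho)>1$.

\medskip
\noindent\textbf{Case 2.} \emph{Some block $B\subseteq X$ of a main pattern $\pi$ satisfies $M_B<\delta k_B$.}

By Lemma~\ref{lem: block}(b), (I) holds and $B=\{x_1,x_2\}$, where $x_1$ and $x_2$ have $w\Lambda$ common neighbors in $Y$ and $1.9<w\le9/4$. Every other $x\in H$ has $c(x)\le0.7$, so $X=B$. We have $p_{\pi_0}=(1+o(1))m^{1-w}p_\pi$, and Lemma~\ref{lem: patterns} with $\gamma=0.7$ gives $p_\pi=1-O(m^{-0.3})$. So $\pi$ is the only main pattern, $B$ is a cluster, and $k=k_B\ge1$.

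We apply Lemma~\ref{lem: main} with $\Psi=\Psi_\pi$. For a block $B'\in\pi$ and a label $i$, let $f_{B',i}$ be the coloring $x\mapsto\sigma_x(i)$ of $B'$. Since $|B'|\le2$, Lemma~\ref{lem: labels}(a) shows that these $m$ colorings form a family. In~\eqref{eq: full} for the block $B$, the term of $y$ is at least $\alpha(x,y)-k$ for each $x\in B\cap H_y$. Hence
$$\sum_{B'\in\pi}\sum_{i\in[m]}g(f_{B',i})\ge D_0+\max\{0,\,D_X/2-tk\}.$$
A vertex $y$ contributes $-1$, $0$, or $1$ to $g(f_{B',i})$, and it contributes $0$ unless $i\in W(xy)$ for some $x\in B'\cap H_y$. So $\sum_{B',i}|g(f_{B',i})|=\tO(D)$. By Lemma~\ref{lem: system}(a), each block takes each label with probability $(1+O(m^{-1/4}))/m$. Lemmas~\ref{lem: rare} and~\ref{lem: main} therefore give
\begin{equation}\label{eq: tie}
\frac1Z\sum_{\pi'}Z_L(\Psi_{\pi'})\ge1+\frac{\max\{0,\,c_0D-tk\}}{2m^2}-\tO(m^{-1/4}\rho).
\end{equation}
If $c_0D\ge2tk$, then the right side exceeds $1$ and we are done. Otherwise $\rho=\tO(k/m)$, and the right side is at least $1-\tO(km^{-5/4})$. We make up this deficit with colorings that~\eqref{eq: tie} does not count.

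There are $2k$ special colors for $B$. By~\eqref{eq: count} with $\xi_{x_1}=\xi_{x_2}=w/2$, the sum of $Q_{I_a}(a)$ over them is at least $(w-\delta)k$. By symmetry, we may assume that the mean of $Q_{x_1}(a)$ over the $k$ colors $a\in L(x_1)\setminus L(x_2)$ is at least $(w-\delta)/2$. For each such $a$, apply Lemma~\ref{lem: test} to $\pi_0$ as follows. Allow only the color $a$ at $x_1$. At $x_2$, allow every color of $L(x_2)$ except the one with label $\sigma_{x_1}^{-1}(a)$. Allow the whole list at every other vertex of $H$. Gains on singletons are nonnegative, so by convexity we obtain at least
$$(1-o(1))\,Z_{\pi_0}\sum_a m^{Q_{x_1}(a)-1}\ge\tfrac12\,Zk\,m^{-(w+\delta)/2}\ge\tfrac12\,Zk\,m^{-6/5}$$
proper $L$-colorings. In each of them $x_1$ has an unclean label, which differs from the label of $x_2$. So none of them is counted in~\eqref{eq: tie}. Thus $Z_L/Z\ge1-\tO(km^{-5/4})+km^{-6/5}/2>1$.
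\end{proof}

Both theorems now follow.

\begin{proof}[Proof of Theorems~\ref{thm: Knl} and~\ref{thm: max}]
For fixed $w>0$, the solution $m$ of $l=wm\ln m$ satisfies $m\sim l/(w\ln l)$, and $m\ln m$ is increasing in $m$. So Lemma~\ref{lem: lower} and part (II) of Lemma~\ref{lem: upper} give Theorem~\ref{thm: Knl} when we let $w\to n/(n-1)$ and $\epsilon\to0$.

A graph with at most $t$ edges has chromatic number $O(\sqrt t)$. Hence part (I) of Lemma~\ref{lem: upper} gives $\tau_{max}(t)\le(2/9+o(1))\,t/\ln t$. On the other hand, $G=K_{3,\lfloor t/3\rfloor}$ has at most $t$ edges and $\chi_\ell(G)\le4$. By Theorem~\ref{thm: Knl},
$$\tau_{max}(t)\ge\delta_{max}(t)\ge\tau(G)-4=\left(\frac29-o(1)\right)\frac{t}{\ln t}.\qedhere$$
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK22} A. Berger, W. Kuszmaul, A. Polak, J. Tidor, and N. Wein, Memoryless worker-task assignment with polylogarithmic switching cost, in \emph{Proceedings of ICALP 2022}; arXiv:2008.10709.

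\bibitem{B12} G. D. Birkhoff, A determinant formula for the number of ways of coloring a map, \emph{Ann. of Math.} 14 (1912), 42--46.

\bibitem{DZ23} F. Dong and M. Zhang, An improved lower bound of $P(G,L)-P(G,k)$ for $k$-assignments $L$, \emph{J. Combin. Theory Ser. B} 161 (2023), 109--119.

\bibitem{D92} Q. Donner, On the number of list-colorings, \emph{J. Graph Theory} 16 (1992), 239--245.

\bibitem{DP18} Z. Dvo\v{r}\'ak and L. Postle, Correspondence coloring and its application to list-coloring planar graphs without cycles of lengths 4 to 8, \emph{J. Combin. Theory Ser. B} 129 (2018), 38--54.

\bibitem{ET79} P. Erd\H{o}s, A. L. Rubin, and H. Taylor, Choosability in graphs, \emph{Congr. Numer.} 26 (1979), 125--157.

\bibitem{KK23} H. Kaul, A. Kumar, A. Liu, J. A. Mudrock, P. Rewers, P. Shin, M. S. Tanahara, and K. To, Bounding the list color function threshold from above, \emph{Involve} 16 (2023), 849--882.

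\bibitem{KK24} H. Kaul, A. Kumar, J. A. Mudrock, P. Rewers, P. Shin, and K. To, On the list color function threshold, \emph{J. Graph Theory} 105 (2024), 386--397.

\bibitem{KN16} R. Kirov and R. Naimi, List coloring and $n$-monophilic graphs, \emph{Ars Combin.} 124 (2016), 329--340.

\bibitem{AS90} A. V. Kostochka and A. F. Sidorenko, Problem session of the Prachatice conference on graph theory, \emph{Ann. Discrete Math.} 51 (1992), 380.

\bibitem{T09} C. Thomassen, The chromatic polynomial and list colorings, \emph{J. Combin. Theory Ser. B} 99 (2009), 474--479.

\bibitem{V76} V. G. Vizing, Coloring the vertices of a graph in prescribed colors, \emph{Diskret. Analiz} 29 (1976), 3--10.

\bibitem{WQ17} W. Wang, J. Qian, and Z. Yan, When does the list-coloring function of a graph equal its chromatic polynomial, \emph{J. Combin. Theory Ser. B} 122 (2017), 543--549.

\bibitem{ZD26a} M. Zhang and F. Dong, Non-persistence of equality between chromatic polynomials and list-color functions, arXiv:2608.19773 (2026).

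\bibitem{ZD26b} M. Zhang and F. Dong, When chromatic polynomials coincide with list-color functions: a threshold linear in the maximum degree, arXiv:2609.08540 (2026).

\end{thebibliography}

\end{document}
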